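\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\I}{\mathbf I}
\newcommand{\EE}{\mathcal E}

\title{A direct computation of the weak local limit\\ of preferential attachment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Berger, Borgs, Chayes and
Saberi that the independent, conditional and sequential preferential attachment
graphs converge locally to the P\'olya-point graph. The proof treats the three
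models together and uses no urn representation, exploration process or coupling.
We bound the probability of a labeled neighborhood from below by a product of
one-step probabilities, and observe that in the limit these lower bounds add up
to one.
\end{abstract}

\noindent\textit{AMS subject classifications.} 60C05, 05C80.\\
\textit{Key words.} Preferential attachment graphs, weak local limit,
P\'olya-point graph.

\section{Introduction}

Since the work of Barab\'asi and Albert \cite{BA}, preferential attachment has
been a standard model for growing networks with power-law degrees. What such a
network looks like near a typical vertex was determined by Berger, Borgs, Chayes
and Saberi \cite{BBCS}. They showed that three versions of the model have the
same limit in the sense of Benjamini and Schramm \cite{BS}, a multitype branching
tree which they named the P\'olya-point graph. This tree has since been used to
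study percolation \cite{HHR} and random walk \cite{SY} on these graphs.

The proof in \cite{BBCS} has three stages. The sequential model is first
represented by P\'olya urns. The exploration of a neighborhood is then coupled to
the limit, one generation at a time, while keeping track of the conditional law
of the urn variables. A second coupling transfers the result to the other two
models. Lo \cite{Lo} made the exploration argument quantitative for trees with
random fitness. Van der Hofstad \cite[Chapter 5]{vdH} and Garavaglia, Hazra, van
der Hofstad and Ray \cite{GHHR} replaced the exploration by a computation of the
joint density of the birth times in a neighborhood, and obtained convergence in
probability for a wider class of models. Their computation again takes place in
the urn representation. Continuous-time branching processes offer a route without
urns. It gives the full limit when each vertex sends one edge \cite{RTV}, and the
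limit of the in-components when it sends several \cite{BDO}.

In this paper, we derive the full theorem directly from the attachment rules. The
proof rests on two observations. The first is that a ball is determined by the
list of all edges \emph{received} by its vertices, including those on its
boundary. Prescribing this list fixes the degrees of these vertices at all times.
The probability of the list is therefore, up to small errors, a product of
deterministic one-step probabilities, and this product converges after scaling to
the corresponding density for the P\'olya-point graph. The second observation is
that a lower bound on this probability is enough, because the limiting density
has total mass one. Thus cycles, multiple edges and very old vertices in the ball
never have to be estimated. The only global fact we need is a crude bound on the
maximal degree, and we need it only for the conditional model.

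The closest earlier proofs are those of \cite{vdH,GHHR}, and the idea of
comparing densities of birth times is theirs. Step-by-step computations of the
probability of a labeled subgraph go back to Bollob\'as and Riordan \cite{BR};
see also Eggemann and Noble \cite{EN}. Malyshkin and Zhukovskii \cite{MZ} use a
product of the same kind as ours for pendant subtrees of the preferential
attachment tree. The passage from lower bounds to convergence is the argument
behind Scheff\'e's lemma \cite{Sch}. Our contribution is to show that, with the
right choice of event, these elementary tools prove the whole theorem.

\section{Definition of the models and statements of results}

\subsection{Definition of the models}

Fix an integer $m\geq2$ and a number $\alpha\in[0,1)$, and set
\[
\delta=\frac{2m\alpha}{1-\alpha},\qquad a=m+\delta,\qquad b=2m+\delta,\qquad
\chi=\frac ab,\qquad \beta=\frac mb=1-\chi,\qquad \psi=\frac\beta\chi .
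\]
(In the notation of \cite{BBCS}, $\delta=2mu$.) The graph $G_t$ has vertices
$1,\ldots,t$. It arises from $G_{t-1}$ when the new vertex $t$ \emph{sends} $m$
edges, which are \emph{received} by vertices $w_1,\ldots,w_m<t$. We call
$X_t(v)=\deg_t(v)+\delta$ the \emph{weight} of $v$ in $G_t$, so that a new vertex
has weight $a$. For $v<t$, let
\[
p_t(v)=\frac{\alpha}{t-1}
+(1-\alpha)\frac{\deg_{t-1}(v)}{\sum_{v'<t}\deg_{t-1}(v')}.
\]
Given $G_{t-1}$, the draws $w_1,\ldots,w_m$ follow one of three rules.
\begin{enumerate}
\item[(1)] In the \emph{independent model} they are independent with law $p_t$.
\item[(2)] In the \emph{conditional model} they have the law in (1), conditioned
on the event $D$ that they are distinct.
\item[(3)] In the \emph{sequential model} they are made in order, and $w_i=v$
with probability proportional to $X_{t-1}(v)+\#\{j<i: w_j=v\}$.
\end{enumerate}
In \cite{BBCS}, rule (3) is written as a mixture of a uniform and a
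degree-biased choice; adding the two terms gives the form above. Models (1) and
(3) start from two vertices joined by $m$ edges. Model (2) starts from any fixed
graph on $m$ vertices for which $D$ has positive probability.

The degrees in $G_{t-1}$ sum to $2mt+O(1)$, and the weights sum to $bt+O(1)$.
Since $\alpha=\delta/b$ and $1-\alpha=2m/b$, we have
\begin{equation}\label{eq:p}
p_t(v)=\bigl(1+O(1/t)\bigr)\frac{X_{t-1}(v)}{bt},
\end{equation}
uniformly in $v$ and $G_{t-1}$. In the sequential model, the same estimate holds
for the probability that $w_i=v$ given $G_{t-1}$ and the earlier draws, provided
none of these draws was $v$.

\subsection{Definition of the P\'olya-point graph}

The P\'olya-point graph $(T,0)$ of \cite{BBCS} is a random tree with root $0$.
Each vertex has a position $x\in[0,1]$, and we call $y=x^{1/\chi}$ its
\emph{birth time}. Each vertex other than the root has a type, $L$ or $R$. The
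birth time of the root is uniform on $[0,1]$. Set
\[
(m_-,c)=
\begin{cases}
(m,\,a)&\text{for the root},\\
(m,\,a+1)&\text{for a vertex of type }L,\\
(m-1,\,a)&\text{for a vertex of type }R.
\end{cases}
\]
Given their positions and types, vertices reproduce independently. A vertex at
position $x$ has two independent families of children:
\begin{itemize}
\item $m_-$ children of type $L$, at independent uniform positions in $[0,x]$;
\item children of type $R$, at the points of a Poisson process on $[x,1]$ with
intensity $\gamma\,\psi\,\xi^{\psi-1}x^{-\psi}\,d\xi$, where the random variable
$\gamma$ has the Gamma density $\gamma^{c-1}e^{-\gamma}/\Gamma(c)$.
\end{itemize}
Almost surely, the birth times are distinct and lie in $(0,1)$, and every vertex
has finitely many children. As in $G_n$, we regard an edge as sent by its later
endpoint and received by its earlier one. Every vertex of $T$ then sends exactly
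$m$ edges.

\subsection{Main result}

Let $B_r(G,o)$ be the rooted multigraph induced by the vertices of $G$ within
distance $r$ of $o$. Distances and balls ignore the directions of the edges. We
write $\cong$ for rooted isomorphism, and $k_0$ for a uniform element of
$\{1,\ldots,n\}$ that is independent of $G_n$. The following is Theorem 2.2 of
\cite{BBCS}.

\begin{Theorem}\label{thm:main}
In each of the three models, the weak local limit of $G_n$ is the P\'olya-point
graph. That is, for every $r\geq1$ and every finite rooted graph $F$,
\[
\lim_{n\to\infty}\prob\bigl(B_r(G_n,k_0)\cong F\bigr)
=\prob\bigl(B_r(T,0)\cong F\bigr).
\]
\end{Theorem}

The proof occupies Sections \ref{sec:proof} and \ref{sec:est}. In Section
\ref{sec:app} we show that it also gives the convergence of the birth times, and
convergence in probability.

\section{Proof of convergence for the three models}\label{sec:proof}

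\subsection{Extended balls and their densities}

Fix $r\geq1$. The \emph{extended ball} $B_r^+(G,o)$ consists of the vertices
within distance $r$ of $o$, all edges received by these vertices, and the senders
of these edges. It contains $B_r(G,o)$, which can be recovered from it as the
ball of radius $r$ about the root. We record an extended ball by numbering its
vertices $1,\ldots,k$ in order of birth.

\begin{Definition}
A \emph{diagram} is a simple graph $H$ on $\{1,\ldots,k\}$ together with a set
$S$ of vertices, such that each vertex sends at most $m$ edges and every edge is
received by a vertex of $S$. Here an edge between $i$ and $j>i$ is sent by $j$
and is written $j\to i$. A \emph{pattern} is a diagram in which $H$ is a rooted
tree, $S$ is the set of vertices of depth at most $r$, and each vertex of depth
less than $r$ sends exactly $m$ edges.
\end{Definition}

We denote a diagram simply by $H$. Let $e(H)$ be its number of edges, and let
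$s_i$ and $q_i$ be the numbers of edges sent and received by $i$. Write
\[
(c)_q=c(c+1)\cdots(c+q-1),\qquad [m]_s=m(m-1)\cdots(m-s+1),
\]
with empty products equal to $1$. On the simplex
$\Delta_k=\{0<y_1<\cdots<y_k<1\}$, define
\begin{equation}\label{eq:f}
f_H(y)=\prod_{i\in S}(a)_{q_i}\,y_i^{\beta a}\;
\prod_{j=1}^k[m]_{s_j}\bigl(b\,y_j^{\chi}\bigr)^{-s_j}.
\end{equation}
The next two statements say that this function describes both the limit and the
finite graphs.

\begin{Lemma}\label{lem:density}
Almost surely, $B_r^+(T,0)$, numbered in order of birth, is a pattern. The
probability that it is the pattern $H$, with birth times in $dy$, is
$f_H(y)\,dy$.
\end{Lemma}

For a diagram $H$ and $y\in\Delta_k$, put $n_i=\lceil ny_i\rceil$. If
$m<n_1<\cdots<n_k$, as is the case for large $n$, let $\EE_n(H,y)$ be the event
that
\begin{quote}
the edges of $G_n$ received by $\{n_i:i\in S\}$ are exactly the edges
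$n_j\to n_i$ with $j\to i$ in $H$, each with multiplicity one.
\end{quote}
Otherwise let $\EE_n(H,y)$ be empty.

\begin{Proposition}\label{prop:lower}
In each of the three models, for every diagram $H$ and every $y\in\Delta_k$,
\[
\liminf_{n\to\infty}\,n^{e(H)}\,\prob\bigl(\EE_n(H,y)\bigr)\geq f_H(y).
\]
\end{Proposition}

We first deduce the theorem, and then prove the lemma and the proposition.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:thm}

Let $H$ be a pattern with $k$ vertices and root $o$, and suppose that
$\EE_n(H,y)$ occurs. Then $G_n$ contains a copy of $H$ on $n_1,\ldots,n_k$. If
$i$ has depth less than $r$, this copy contains every edge at $n_i$, namely all
the edges it receives and all $m$ edges it sends. By induction on the distance,
the vertices within distance $r$ of $n_o$ are exactly the $n_i$ with $i\in S$.
Hence the copy is $B_r^+(G_n,n_o)$.

The root $k_0$ equals $n_o$ with probability $1/n$, and each tuple
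$n_1<\cdots<n_k$ comes from a cube of volume $n^{-k}$ in $\Delta_k$. Summing over
the tuples, which give disjoint events, we get
\begin{equation}\label{eq:sum}
\prob\bigl(B_r^+(G_n,k_0)\text{ has pattern }H\bigr)
\geq\int_{\Delta_k}n^{k-1}\,\prob\bigl(\EE_n(H,y)\bigr)\,dy .
\end{equation}
Let $\mathcal A$ be any set of isomorphism classes of rooted multigraphs, and sum
\eqref{eq:sum} over the countably many patterns whose ball of radius $r$ lies in
$\mathcal A$. Since $e(H)=k-1$, Fatou's lemma, Proposition \ref{prop:lower} and
Lemma \ref{lem:density} give
\[
\liminf_{n\to\infty}\prob\bigl(B_r(G_n,k_0)\in\mathcal A\bigr)
\geq\sum_{H:\,B_r(H,o)\in\mathcal A}\int f_H(y)\,dy
=\prob\bigl(B_r(T,0)\in\mathcal A\bigr).
\]
The same inequality for the complement of $\mathcal A$ is the matching upper
bound. \qed

\subsection{Proof of Lemma \ref{lem:density}}

The extended ball of $T$ is generated by sampling the root, the $L$-children of
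the vertices of depth less than $r$, and the $R$-children of the vertices of
depth at most $r$. It is therefore almost surely a pattern, and its density is
the product of the conditional densities of these families, each listed in order
of birth. The root has density $1$.

Put $\kappa(z,z')=z^{-\beta}(z')^{-\chi}/b$, and consider a vertex born at time
$z$. We change variables from positions to birth times. The birth time $z'$ of an
$L$-child has distribution function $(z'/z)^\chi$, and hence density
$a\,\kappa(z',z)$. So the $L$-children are born at $z_1<\cdots<z_{m_-}$ with
density
\begin{equation}\label{eq:L}
m_-!\,\prod_{l=1}^{m_-}a\,\kappa(z_l,z).
\end{equation}
Given $\gamma$, the birth times of the $R$-children form a Poisson process on
$[z,1]$ with intensity $\gamma\,m\,\kappa(z,z')\,dz'$, whose total mass is
$\gamma(z^{-\beta}-1)$. So there are exactly $q$ of them, born at
$z_1<\cdots<z_q$, with density
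\begin{equation}\label{eq:R}
\E\bigl[\gamma^qe^{-\gamma(z^{-\beta}-1)}\bigr]\prod_{l=1}^q m\,\kappa(z,z_l)
=(c)_q\,z^{\beta(c+q)}\prod_{l=1}^q m\,\kappa(z,z_l).
\end{equation}

Now multiply \eqref{eq:L} and \eqref{eq:R} over the families of $H$, assigning
the factor $a$ or $m$ in front of each $\kappa$ to the child concerned. The
factors fall into three groups.
\begin{itemize}
\item Each $i\in S$ contributes $(a)_{q_i}\,y_i^{\beta(a+q_i)}$. For the root and
for type $R$, this is because $(c,q)=(a,q_i)$. A vertex of type $L$ always lies
in $S$ and has $(c,q)=(a+1,q_i-1)$; its factor $a$ turns $(a+1)_{q_i-1}$ into
$(a)_{q_i}$.
\item Each vertex $j$ contributes $[m]_{s_j}$. At depth less than $r$ we have
$s_j=m$, and the factor is $m!$, or $m\cdot(m-1)!$ for type $R$. At depth at
least $r$, the factor is $m$ for type $R$, where $s_j=1$, and $1$ for type $L$,
where $s_j=0$.
\item The edges contribute
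$\prod_{j\to i}\kappa(y_i,y_j)
=\prod_{i\in S}y_i^{-\beta q_i}\prod_j(b\,y_j^\chi)^{-s_j}$.
\end{itemize}
The product of the three groups is \eqref{eq:f}. \qed

\subsection{Proof of Proposition \ref{prop:lower}}

We need two lemmas on the attachment rules, which are proved in Section
\ref{sec:est}. Fix $\theta\in(\beta,1)$. In the conditional model, call $G_{t-1}$
\emph{good} if all its weights are at most $t^\theta$. In the other two models,
call every $G_{t-1}$ good.

\begin{Lemma}\label{lem:step}
For every $C<\infty$ there is a sequence $\eta_t\to0$ with the following
property. Let $G_{t-1}$ be good, let $U$ be a set of its vertices with total
weight $W\leq C$, and let $A\subseteq U$ have $s\leq m$ elements. Let $\pi(A)$ be
the probability, given $G_{t-1}$, that $t$ sends exactly one edge to each vertex
of $A$ and none to $U\setminus A$. Then
\begin{align}
\pi(\varnothing)&\geq1-(1+\eta_t)\frac{\beta W}{t},\label{eq:miss}\\
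\pi(A)&\geq(1-\eta_t)\,[m]_s\prod_{v\in A}\frac{X_{t-1}(v)}{bt}.\label{eq:hit}
\end{align}
\end{Lemma}

\begin{Lemma}\label{lem:good}
The probability $\varepsilon_t$ that $G_{t-1}$ is not good is $O(t^{-K})$ for
every $K$.
\end{Lemma}

Fix $H$ and $y$, and let $n$ be large. For $n_1<t\leq n$, let
$U_t=\{n_i:i\in S,\ n_i<t\}$. Let $A_t=\{n_i:j\to i\}$ if $t=n_j$ for some $j$,
and $A_t=\varnothing$ otherwise. Then $\EE_n(H,y)$ is the intersection of the
events
\[
F_t=\{t\text{ sends exactly one edge to each vertex of }A_t
\text{ and none to }U_t\setminus A_t\}.
\]
If all these events occur up to time $t-1$, the weights in $U_t$ are
deterministic:
\begin{equation}\label{eq:weights}
X_{t-1}(n_i)=a+\#\{j: j\to i,\ n_j<t\}.
\end{equation}
Since every edge of $H$ is received in $S$, their sum is
\begin{equation}\label{eq:W}
W_t=a\sum_{i\in S}\I(n_i<t)+\sum_{j=1}^k s_j\,\I(n_j<t)\leq bk,
\end{equation}
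where $\I$ denotes an indicator.

Apply Lemma \ref{lem:step} with $C=bk$ and these weights. Let $\pi_t$ be the
right-hand side of \eqref{eq:miss} if $A_t=\varnothing$, and of \eqref{eq:hit}
otherwise. It is a deterministic number, which lies in $(0,1]$ for large $n$. The
probabilities $P_t=\prob(F_{n_1+1}\cap\cdots\cap F_t)$ satisfy $P_{n_1}=1$ and
$P_t\geq\pi_t(P_{t-1}-\varepsilon_t)\geq\pi_tP_{t-1}-\varepsilon_t$. Therefore
\begin{equation}\label{eq:chain}
\prob\bigl(\EE_n(H,y)\bigr)\geq\prod_{t=n_1+1}^n\pi_t-\sum_{t=n_1+1}^n\varepsilon_t .
\end{equation}
As $n_1\geq y_1n$, the last sum is $o(n^{-e(H)})$ by Lemma \ref{lem:good}.

For all but at most $k$ values of $t$ we have $A_t=\varnothing$, and for these
$\log\pi_t=-\beta W_t/t+o(1/n)$, uniformly in $t$. The omitted values change
$\sum_tW_t/t$ by $O(1/n)$. Since $\sum_{t=n_i+1}^n1/t\to-\log y_i$, formula
\eqref{eq:W} gives
\[
\prod_{t:\,A_t=\varnothing}\pi_t\longrightarrow
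\prod_{i\in S}y_i^{\beta a}\prod_{j=1}^ky_j^{\beta s_j}.
\]
The remaining values of $t$ are the $n_j$ with $s_j\geq1$. By
\eqref{eq:weights}, the successive edges received by $n_i$ find it with the
weights $a,a+1,\ldots,a+q_i-1$. Hence
\[
\prod_{t:\,A_t\neq\varnothing}\pi_t=\bigl(1+o(1)\bigr)
\prod_{i\in S}(a)_{q_i}\prod_{j=1}^k[m]_{s_j}\,(b\,n\,y_j)^{-s_j}.
\]
Since $\sum_js_j=e(H)$ and $1-\beta=\chi$, the product in \eqref{eq:chain} is
$(1+o(1))\,n^{-e(H)}f_H(y)$. \qed

\section{Estimates for the attachment rules}\label{sec:est}

\subsection{Proof of Lemma \ref{lem:step}}

All error terms below are uniform in $G_{t-1}$, $U$ and $A$.

Consider first the independent and the sequential model. By \eqref{eq:p} and the
sentence following it, the probability that $w_i$ is the first draw to land in
$U$ is at most $(1+O(1/t))W/(bt)$. Summing over $i\leq m$ gives \eqref{eq:miss}.

For \eqref{eq:hit}, note that there are $[m]_s$ ways to assign distinct draws to
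the vertices of $A$. Fix one of them. Require each assigned draw to equal its
vertex, and each other draw to avoid $U$. Reveal the draws in order, and suppose
that all requirements so far have been met. A draw assigned to $v$ then succeeds
with probability $(1+O(1/t))X_{t-1}(v)/(bt)$, since $v$ has not yet been drawn.
An unassigned draw succeeds with probability $1-O(1/t)$, since the weight of $U$
stays below $C+m$. Multiplying these probabilities and summing over the
assignments, which give disjoint events, we obtain \eqref{eq:hit}.

For the conditional model, start from independent draws. As $G_{t-1}$ is good,
$p^*=\max_vp_t(v)$ is $O(t^{\theta-1})$, so $D$ has probability at least
$1-m^2p^*=1-o(1)$. Conditioning on $D$ thus multiplies the probability of hitting
$U$ by at most $1+o(1)$, which gives \eqref{eq:miss}. For \eqref{eq:hit}, require
in addition that each unassigned draw differ from all earlier draws. This lowers
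its probability of success by at most $mp^*=o(1)$. The resulting event is
contained in $D$, so conditioning on $D$ can only increase its probability. \qed

\subsection{Proof of Lemma \ref{lem:good}}

Only the conditional model has to be considered. We use the fact that
conditioning on $D$ works against heavy vertices. Given $G_{t-1}$, each $w_i$ has
law $p_t(v)g(v)$, where $g(v)$ is proportional to
\[
\sum_{J}\ \prod_{w\in J}p_t(w),
\]
the sum being over the sets $J$ of $m-1$ vertices of $G_{t-1}$ that do not
contain $v$. Compare these sums for two vertices $v$ and $v'$. The sets
containing neither vertex appear in both, and the others are paired by exchanging
$v$ and $v'$. So $g(v)-g(v')$ is a nonnegative multiple of $p_t(v')-p_t(v)$, and
$g$ is a nonincreasing function of the weight. Since $\sum_vp_t(v)g(v)=1$,
Chebyshev's sum inequality gives, for every nondecreasing function $h$,
\begin{equation}\label{eq:cheb}
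\sum_vp_t(v)\,g(v)\,h\bigl(X_{t-1}(v)\bigr)
\leq\sum_vp_t(v)\,h\bigl(X_{t-1}(v)\bigr).
\end{equation}

Fix an integer $\ell\geq1$, and let $Q_t=\sum_{v\leq t}(X_t(v))_\ell$. Take
$h(x)=(x+1)_\ell-(x)_\ell=\ell\,(x+1)_{\ell-1}$. This function is nondecreasing
for $x\geq0$, and $xh(x)=\ell\,(x)_\ell$. Because the $w_i$ are distinct,
\[
Q_t=Q_{t-1}+(a)_\ell+\sum_{i=1}^mh\bigl(X_{t-1}(w_i)\bigr).
\]
Taking expectations and using \eqref{eq:cheb} and \eqref{eq:p}, we get
\[
\E Q_t\leq\Bigl(1+\frac{\beta\ell}t+O(t^{-2})\Bigr)\E Q_{t-1}+(a)_\ell .
\]
The product of the bracketed factors up to time $t$ is $O(t^{\beta\ell})$, so
$\E Q_t=O(t^{\beta\ell+1})$. If $G_{t-1}$ is not good, then
$Q_{t-1}>t^{\theta\ell}$. By Markov's inequality,
$\varepsilon_t=O(t^{1-(\theta-\beta)\ell})$, and $\ell$ was arbitrary. \qed

\section{Applications}\label{sec:app}

The proof of Theorem \ref{thm:main} is now complete. We close by reading off two
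refinements, of the kind proved in \cite[Corollary 2.3]{BBCS} and in
\cite{vdH,GHHR}, respectively. Both hold in all three models.

\subsection{Birth times}

\begin{Corollary}
For every $r$, one can couple $(G_n,k_0)$ and $(T,0)$ so that, with probability
tending to one, the map that sends the vertex of $T$ born at time $y$ to
$\lceil ny\rceil$ is a rooted isomorphism from $B_r(T,0)$ onto $B_r(G_n,k_0)$.
\end{Corollary}

\begin{proof}
Give each vertex $v$ of $G_n$ an independent birth time, uniform in
$((v-1)/n,v/n]$. By the argument for \eqref{eq:sum}, the extended ball of $k_0$
has pattern $H$ and birth times $y$ with density at least
$f_H^{(n)}(y)=n^{k-1}\prob(\EE_n(H,y))$. So the two extended balls can be coupled
to agree, birth times included, with probability at least
$\sum_H\int\min(f_H^{(n)},f_H)$. By Proposition \ref{prop:lower} and dominated
convergence, this tends to $\sum_H\int f_H=1$. Sample the rest of each graph from
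its conditional law.
\end{proof}

\subsection{Convergence in probability}

\begin{Corollary}
For every $r$ and $F$, the fraction $Z_n$ of vertices $v$ with
$B_r(G_n,v)\cong F$ converges in probability to $p=\prob(B_r(T,0)\cong F)$.
\end{Corollary}

\begin{proof}
Let $H$ and $H'$ be patterns on $k$ and $k'$ vertices. Almost all pairs
$(y,y')\in\Delta_k\times\Delta_{k'}$ have no common coordinate. For such a pair,
the disjoint union of $H$ and $H'$, numbered in order of birth, is a diagram with
$k+k'-2$ edges, and its function \eqref{eq:f} is $f_H(y)f_{H'}(y')$. Proposition
\ref{prop:lower} gives
\[
\liminf_{n\to\infty}\,n^{k+k'-2}\,\prob\bigl(\EE_n(H,y)\cap\EE_n(H',y')\bigr)
\geq f_H(y)f_{H'}(y').
\]
The argument of Section \ref{sec:thm}, applied to two independent uniform roots,
now shows that their balls converge jointly to two independent copies of
$B_r(T,0)$. Thus $\E Z_n\to p$ and $\E Z_n^2\to p^2$.
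\end{proof}

\begin{Remark}
We used only two properties of $p_t$: the estimate \eqref{eq:p}, and that
$p_t(v)$ is an increasing function of the weight of $v$. The proofs therefore
also cover $-m<\delta<0$, where the limiting degree has infinite variance, if
$p_t(v)$ is taken proportional to $X_{t-1}(v)$ and the initial weights are
positive. This range lies outside \cite{BBCS}; it is treated with urns in
\cite{vdH,GHHR}.
\end{Remark}

\end{document}
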